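\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ob}{\overline{\Omega}}

\title[Ballot theorem, inversion and $h$-transforms for matrices]
{Ballot theorem, inversion and Doob $h$-transforms for matrix valued L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ballot theorem holds for matrices. If positive semidefinite matrices of rank one, with sum $A\prec I$, arrive at independent uniform times, then their partial sums stay below the line $s\mapsto sI$ with probability $\det(I-A)$. This is the equality case of a sharp inequality which has a version in every proper convex cone. We derive an explicit entrance law from the apex of the positive definite cone for every L\'evy process with negative jumps of rank one. For stable processes with jumps of rank one and positivity parameter $\rho$, we show that $\det^{\alpha(1-\rho)}$ is invariant and that the survival probability is asymptotic to a multiple of $t^{-n(1-\rho)}$, whatever the law of the directions of the jumps. In the absence of positive jumps, the conditioned process is a self-similar Markov process with explicit marginals from the apex, and its matrix inverse solves $dY=-Y_-\,dX\,Y_-$. All results except the last extend to hyperbolicity cones.
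\end{abstract}

\maketitle

\section{Introduction}

Brownian motion conditioned to stay positive is an unusually tractable process. Its law at a fixed time is explicit, and its reciprocal is a time changed Brownian motion. Both facts remain true for stable processes with no positive jumps. The first one rests on the ballot theorem.

\begin{theo}[L. Tak\'acs, \cite{ta}]\label{thA}
Let $a_1,\dots,a_N$ be positive numbers with sum $A<1$, and let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$. Then
\[\p\Big(\sum_i a_i\ind_{\{U_i\le s\}}<s\ \text{ for all }s\in(0,1]\Big)=1-A.\]
\end{theo}

\noindent For a L\'evy process $X$ with no positive jumps, this yields the entrance law $(y/t)\p(X_t\in dy)$ of the process killed on leaving $(0,\infty)$. The second fact is an inversion theorem, due to Yor \cite{yo} when $\alpha=2$.

\begin{theo}[L. Alili, L. Chaumont, P. Graczyk, T. \.Zak, {\cite[Section 4.A]{acgz}}]\label{thB}
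Let $X$ be a stable process of index $\alpha\in(1,2]$ with no positive jumps, and let $X^\uparrow$ be this process conditioned to stay positive. Then $1/X^\uparrow$, time changed by the inverse of $\int_0^t(X_s^\uparrow)^{-2\alpha}ds$, has the law of $-X$ absorbed at $0$.
\end{theo}

In higher dimension such formulas are rare. The principle behind Theorem \ref{thB}, found in \cite{acgz}, requires a reversible Markov additive process in the Lamperti representation. For stable processes in dimension at least two it is applied there under isotropy, which is also the setting of \cite{bz} and \cite{krs}. For stable processes in cones, a homogeneous harmonic function and a Yaglom limit are known to exist in the isotropic case \cite{bb,bpw}, and when the spectral density is bounded above and below \cite{le}. Outside special cases such as half-spaces, neither of them is explicit, nor is the exponent of the survival probability. The closest multivariate forms of Theorem \ref{thA} are those of Chaumont and Liu \cite{cl} and Chaumont and Marolleau \cite{cm}. They involve a determinant, but they concern fields with one time parameter per coordinate, and the coordinatewise order.

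We show here that Theorems \ref{thA} and \ref{thB} have exact counterparts for matrices, with no assumption of symmetry. Write $x\prec y$ if $y-x$ is positive definite. In Section \ref{s2} we prove that if $a_1,\dots,a_N$ are positive semidefinite matrices of rank one, with sum $A\prec I$, then
\begin{equation}\label{main}
\p\Big(\sum_i a_i\ind_{\{U_i\le s\}}\prec sI\ \text{ for all }s\in(0,1]\Big)=\det(I-A).
\end{equation}
The $a_i$ need not commute, and the way in which $A$ is split plays no role. For higher ranks the determinant is a strict lower bound, and there is a similar bound in every proper convex cone, see Theorem \ref{t1} and Corollary \ref{c1}. Proposition \ref{p1} shows that every ballot formula depending only on the sum comes from the same mechanism.

Section \ref{s3} treats L\'evy processes with negative jumps of rank one, possibly of unbounded variation. Theorem \ref{t2} asserts that $\det(y/t)\p(X_t\in dy)$ is an entrance law for the process killed on leaving the positive definite cone.

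In Section \ref{s4} we turn to stable processes, whose jumps of rank one may now have both signs. Theorem \ref{t3} gives the invariant function, the exact survival exponent and the existence of a Yaglom limit. When the jumps are negative, it identifies this limit and the law of the conditioned process issued from the apex. Theorem \ref{t4} is the matrix form of Theorem \ref{thB}. The inverse is described by a stochastic equation, which reduces to a time change in dimension one. We close with three examples: sample covariance matrices, electrical networks and the light cone.

Some ingredients are known. Reverse martingales were used for the scalar ballot theorem by Konstantopoulos \cite{ko}. The determinant commutes with expectation for sums of independent matrices of rank one, a fact exploited in \cite{mss} and \cite{dlm}. The use of an Ornstein--Uhlenbeck semigroup to obtain Yaglom limits comes from \cite{bklp} and \cite{le}. To our knowledge, (\ref{main}) and the results of Sections \ref{s3} and \ref{s4} are new, apart from scalar, product and Gaussian cases.

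\section{The ballot theorem in a convex cone}\label{s2}

Throughout, $V$ is a real vector space of finite dimension $d$, and $\Omega\subset V$ is a nonempty open convex cone whose closure contains no line. Then $\Omega+\Ob\subset\Omega$. The set $\Omega^*$ of linear forms which are positive on $\Ob\setminus\{0\}$ is open and nonempty. We write $\partial_v$ for the derivative in the direction $v$.

Fix $e\in\Omega$. A finite family $a_1,\dots,a_N$ in $\Ob\setminus\{0\}$, with sum $A$, is called admissible if $e-A\in\Omega$. With $U_i$ as in Theorem \ref{thA}, set $S_s=\sum_ia_i\ind_{\{U_i\le s\}}$ and
\[F(a_1,\dots,a_N)=\p\big(se-S_s\in\Omega\ \text{ for all }s\in(0,1]\big).\]
For the empty family, $F=1$.

\begin{theorem}\label{t1}
Let $a_1,\dots,a_N$ be admissible. Let $f$ be continuous on $\Ob$, positive and $C^1$ on $\Omega$, and zero on $\partial\Omega$. If $t\mapsto f(x+ta_i)$ is convex on $[0,\infty)$ for all $x\in\Omega$ and all $i$, then
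\[F(a_1,\dots,a_N)\ge f(e-A)/f(e).\]
The inequality is strict if $f(e-A+a_i)>f(e-A)+\partial_{a_i}f(e-A)$ for some $i$. If the functions $t\mapsto f(x+ta_i)$ are concave, the reverse inequality holds. If they are affine, there is equality.
\end{theorem}

\begin{proof}
We may assume that $f(e)=1$. We argue by induction on $N$, the case $N=0$ being trivial. Let $N\ge1$ and $y_s=e-A/s$. Since $-A\notin\Ob$, there is $s_0\in(0,1)$ such that $y_{s_0}\in\partial\Omega$, and $y_s\in\Omega$ if and only if $s>s_0$.

The last arrival is that of $a_i$, and occurs in $ds$, with probability $s^{N-1}ds$. Given this, the constraint holds on $[s,1]$ if and only if $s>s_0$. The other arrival times are then independent and uniform on $[0,s]$. After dividing time and space by $s$, the constraint on $(0,s)$ becomes the one attached to the family $(a_j/s)_{j\ne i}$. This family is admissible, because $y_s+a_i/s\in\Omega$. Hence
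\begin{equation}\label{rec}
F(a_1,\dots,a_N)=\sum_{i=1}^N\int_{s_0}^1s^{N-1}F\big((a_j/s)_{j\ne i}\big)\,ds.
\end{equation}
In the convex case, the induction hypothesis gives
\[F\big((a_j/s)_{j\ne i}\big)\ge f(y_s+a_i/s)\ge f(y_s)+s^{-1}\partial_{a_i}f(y_s).\]
Summing over $i$, the integrand in (\ref{rec}) is at least
\[Ns^{N-1}f(y_s)+s^{N-2}\partial_Af(y_s)=\frac{d}{ds}\big(s^Nf(y_s)\big).\]
Since $f(y_{s_0})=0$, we obtain $F\ge f(y_1)=f(e-A)$. Under the additional assumption, the convexity inequality is strict for $s$ close to $1$. In the concave case all the inequalities are reversed.
\end{proof}

The affine case occurs in the following situation.

\begin{defi}\label{d1}
A determinant of $\Omega$ is a homogeneous polynomial $p$, of degree $n\ge1$, which is positive on $\Omega$ and vanishes on $\partial\Omega$. An element $v\in\Ob\setminus\{0\}$ has rank one if $t\mapsto p(x+tv)$ is affine for every $x\in V$. The set of these elements is denoted by $\cR$.
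\end{defi}

\noindent The main example, which we call the matrix case, is the cone of positive definite real symmetric or complex Hermitian $n\times n$ matrices. There $p=\det$ and $\cR=\{uu^*:u\neq0\}$. More generally, a hyperbolic polynomial is a determinant of its hyperbolicity cone, as soon as the closure of this cone contains no line.

\begin{corollary}\label{c1}
Let $a_1,\dots,a_N$ be admissible, and write $F=F(a_1,\dots,a_N)$.
\begin{itemize}
\item[$1.$] If $p$ is a determinant of $\Omega$ and all the $a_i$ have rank one, then $F=p(e-A)/p(e)$.
\item[$2.$] In the matrix case with $e=I$, if all the $a_i$ have rank at most $k$, then
\[\det(I-A)\le F\le\det(I-A)^{1/k}.\]
Equality holds on the left if and only if all the $a_i$ have rank one.
\item[$3.$] For an arbitrary cone $\Omega$, let $\varphi(x)=\int_{\Omega^*}e^{-\langle\xi,x\rangle}d\xi$. Then $F\ge\varphi(e)/\varphi(e-A)$. In particular, $F\ge(1-1/c)^d$ if $A=e/c$ with $c>1$.
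\end{itemize}
\end{corollary}

\begin{proof}
Part 1 is Theorem \ref{t1} with $f=p$.

For part 2, write $\det(x+ta_i)=\det(x)\prod_j(1+t\lambda_j)$, where the $\lambda_j$ are the nonzero eigenvalues of $x^{-1}a_i$. They are positive and their number is the rank of $a_i$. This function is convex on $[0,\infty)$, and strictly so if there are at least two factors. Its $k$-th root is concave, being a geometric mean of $k$ positive affine functions.

For part 3, recall that $\varphi$ is smooth on $\Omega$, homogeneous of degree $-d$, and tends to infinity at $\partial\Omega$, see \cite[Section I.3]{fk}. Let $\xi$ have a density on $\Omega^*$ proportional to $e^{-\langle\xi,x\rangle}$, and let $Y=\langle\xi,a_i\rangle\geq0$. By Pr\'ekopa's theorem $Y$ has a log-concave density, so that $\e (Y^2)\le2(\e Y)^2$, see \cite{kpb}. Therefore
\[\partial_{a_i}^2(1/\varphi)(x)=\big(2(\e Y)^2-\e(Y^2)\big)/\varphi(x)\ge0,\]
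and we take $f=1/\varphi$.
\end{proof}

\noindent The bound of part 3 is attained in the orthant, when the $a_i$ lie on the axes. In the matrix case, the matrix Ville inequality of Wang and Ramdas \cite{wr}, applied to the reverse martingale $S_s/s$, gives $1-F\le\operatorname{tr}A$. Part 2 replaces this by the optimal bound $1-\det(I-A)$.

We now show that a ballot formula which depends only on the sum must be affine along the jumps.

\begin{proposition}\label{p1}
Let $\Gamma\subset\Ob\setminus\{0\}$ be stable under multiplication by positive numbers. Assume that there is a function $f$ such that $F(a_1,\dots,a_N)=f(e-A)$ for every admissible family in $\Gamma$. Then for each such family, $t\mapsto f(e-A+ta_i)$ is affine on $[0,1]$.
\end{proposition}

\begin{proof}
Apply (\ref{rec}) to the family $(a_j/s)_j$. We get, for all $s>s_0$,
\[s^Nf(e-A/s)=\sum_i\int_{s_0}^sr^{N-1}f\big(e-(A-a_i)/r\big)\,dr.\]
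Thus $s\mapsto f(e-A/s)$ is continuous, for every admissible family. The integrands are then continuous as well. Differentiating at $s=1$ and setting $y=e-A$, we find that
\[\sum_i\big(f(y+a_i)-f(y)\big)=\frac d{ds}f(e-A/s)\Big|_{s=1}.\]
The right hand side depends only on $A$. By splitting $a_i$ into two or three parallel parts, we see that $g(t)=f(y+ta_i)-f(y)$ satisfies $g(t+t')=g(t)+g(t')$ whenever $t,t'\geq0$ and $t+t'\le1$. Since $g$ is bounded, it is linear.
\end{proof}

\begin{rem}
The proof of Theorem $\ref{t1}$ also applies to matrices $a_i$ of rank one with nonnegative entries. Let $r$ denote the spectral radius, and assume that $r(A)<1$. Then $r(S_s)<s$ for all $s\in(0,1]$ with probability $\det(I-A)$. Indeed $r$ is monotone, so that $(\ref{rec})$ holds with $s_0=r(A)$. Moreover $s^N\det(I-A/s)\to0$ as $s\downarrow s_0$, by the Perron--Frobenius theorem if $s_0>0$, and because $A$ is nilpotent if $s_0=0$.
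\end{rem}

\section{Time reversal and entrance laws of L\'evy processes}\label{s3}

From now on, $p$ is a determinant of $\Omega$, of degree $n$. For $x\in\Omega$ and $v\in\cR$, set $b_v(x)=\partial_vp(x)/p(x)$. The set $\{t:x+tv\in\Omega\}$ is a half-line $(t_0,\infty)$, with $t_0$ finite, and $p(x+t_0v)=0$. Consequently $b_v(x)>0$ and
\begin{equation}\label{line}
p(x+tv)=p(x)\big(1+tb_v(x)\big),\qquad x+tv\in\Omega\iff1+tb_v(x)>0.
\end{equation}

For a L\'evy process $X$ in $V$, we denote by $\p_x$ its law when issued from $x$, by $\tau$ its first exit time from $\Omega$, and by $Q_tf(x)=\e_x(f(X_t),t<\tau)$ the killed semigroup. We say that $X$ is \emph{spectrally negative of rank one} if its L\'evy measure $\Pi$ is carried by $-\cR$, and its Gaussian covariance has the form $\int v\otimes v\,\varsigma(dv)$ for some measure $\varsigma$ on $\cR$, possibly zero. The drift is arbitrary.

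\begin{lemma}\label{l1}
If $X$ is spectrally negative of rank one and has moments of all orders, then $\e_0\,p(X_s/s)=p(m)$ for all $s>0$, where $m=\e_0X_1$.
\end{lemma}

\begin{proof}
The generator of $(X_s-sm)$ maps $p$ to
\[\int\big(p(x+z)-p(x)-\partial_zp(x)\big)\Pi(dz)+\frac12\int\partial_v^2p(x)\,\varsigma(dv)=0.\]
Hence $\e_0\,p(y+X_s-sm)=p(y)$ for every $y$. Take $y=sm$ and use homogeneity.
\end{proof}

\begin{theorem}\label{t2}
Let $X$ be spectrally negative of rank one. For $0<s<t$,
\begin{equation}\label{bal}
\e_0\big(p(X_s/s)\ind_{\{X_r\in\Omega,\ s\le r\le t\}}\,\big|\,X_t\big)=p(X_t/t)\ind_\Omega(X_t).
\end{equation}
Consequently, the measures
\[\eta_t(dy)=p(y/t)\ind_\Omega(y)\,\p_0(X_t\in dy),\qquad t>0,\]
form an entrance law for the killed process, that is $\eta_sQ_{t-s}=\eta_t$.
\end{theorem}

\begin{proof}
Let $\xi\in\Omega^*$. There is $c>0$ such that $\langle\xi,z\rangle\le-c|z|$ on $-\cR$, so that $\e_0e^{\langle\xi,X_t\rangle}=e^{t\psi(\xi)}$ is finite. The Esscher transform with parameter $\xi$ has L\'evy measure $e^{\langle\xi,z\rangle}\Pi(dz)$ and the same Gaussian covariance. It is therefore spectrally negative of rank one, it has all moments, and its mean is $\nabla\psi(\xi)$. By Lemma \ref{l1},
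\begin{equation}\label{lap}
\e_0\big(p(X_s/s)e^{\langle\xi,X_t\rangle}\big)=e^{t\psi(\xi)}p(\nabla\psi(\xi)),\qquad0<s\le t.
\end{equation}
An Esscher transform does not change the law of $(X_r)_{r\le t}$ given $X_t$. In proving (\ref{bal}) we may thus assume that $X$ itself has all moments.

The right hand side of (\ref{lap}) does not depend on $s$, and $\Omega^*$ is open. By uniqueness of Laplace transforms, $\e_0(p(X_s/s)\,|\,X_t)=p(X_t/t)$. The same holds if we condition on $(X_r)_{r\ge t}$, by independence of increments. Set
\[R_u=\frac{X_{(t-u)-}}{t-u},\qquad0\le u\le t-s.\]
Then $R$ is c\`adl\`ag, its jumps belong to $\cR$, and $p(R)$ is a martingale in the natural filtration of $R$.

For $\varepsilon>0$, let $\Omega_\varepsilon=\{y\in\Omega:p(y)>\varepsilon\}$, and let $T$ be the first exit time of $R$ from $\Omega_\varepsilon$. The closure of $\Omega_\varepsilon$ is contained in $\Omega$. Suppose that $R_0\in\Omega_\varepsilon$ and $T\le t-s$. Then $R_{T-}\in\Omega$ and $p(R_{T-})\ge\varepsilon$. By (\ref{line}), also $R_T\in\Omega$ and $p(R_T)\ge\varepsilon$. As $R_T\notin\Omega_\varepsilon$, this forces $p(R_T)=\varepsilon$. Optional stopping now gives, on $\{R_0\in\Omega_\varepsilon\}$,
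\[p(R_0)=\varepsilon\,\p_0(T\le t-s\,|\,R_0)+\e_0\big(p(R_{t-s})\ind_{\{T>t-s\}}\,\big|\,R_0\big).\]
As $\varepsilon\downarrow0$, the events $\{T>t-s\}$ increase almost surely to $\{X_r\in\Omega,\ s\le r\le t\}$. Indeed, on the latter event the left limits $X_{r-}\in X_r+\Ob$ also lie in $\Omega$, so the path stays in a compact subset of $\Omega$. Conversely, if $T>t-s$, then $X_r/r$ lies in the closure of $\Omega_\varepsilon$ for $s\le r\le t$. This proves (\ref{bal}) on $\{X_t\in\Omega\}$, and elsewhere both sides vanish. The last assertion follows from the Markov property at time $s$.
\end{proof}

\begin{corollary}\label{c2}
Let $X_t=te-S_t$, where $e\in\Omega$ and $S$ is a L\'evy process which is the sum of its jumps, these being in $\cR$. Then
\[\p_0\big(X_r\in\Omega\text{ for all }r\in(0,t]\,\big|\,X_t\big)=\frac{p(X_t/t)}{p(e)}\ind_\Omega(X_t).\]
If moreover $\e S_1$ is finite and $e-\e S_1\in\Omega$, then $X_r\in\Omega$ for all $r>0$ with probability $p(e-\e S_1)/p(e)$.
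\end{corollary}

\begin{proof}
By (\ref{line}), $0<p(X_s/s)\le p(e)$ when $X_s\in\Omega$. Moreover $X_s/s\to e$ almost surely as $s\downarrow0$, see \cite[Theorem 43.20]{sa}. Let $s\downarrow0$ in (\ref{bal}) to get the first formula. For the second one, take expectations, let $t\to\infty$ and use the law of large numbers.
\end{proof}

\section{Inversion and Doob $h$-transforms for stable processes}\label{s4}

Let $Z$ be a real strictly stable process with index $\alpha\in(0,2]$ and positivity parameter $\rho=\p(Z_1>0)\in(0,1)$. Its characteristic exponent is $\Psi_Z(u)=\kappa|u|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}u}$, for some $\kappa>0$, and we denote its generator by $\cA$. Set
\[\beta=\alpha(1-\rho),\qquad\theta=n(1-\rho),\]
so that $0<\beta\le1$ and $0<\alpha-\beta\le1$. We write $y_+^s=y^s\ind_{\{y>0\}}$. For $y>0$ and $-1<\operatorname{Re}s<\alpha$,
\begin{equation}\label{mel}
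\cA[y_+^s](y)=c(s)y^{s-\alpha},\qquad c(s)=-\kappa\frac{\Gamma(\alpha-s)\Gamma(1+s)}{\Gamma(\beta-s)\Gamma(1-\beta+s)}.
\end{equation}
This is the Laplace exponent in the Lamperti representation of $Z$ killed on leaving $(0,\infty)$, see \cite{cc,kp}. The formula is plain for $\alpha=2$, and for $\alpha=1$ it follows from the symmetric case by adding a drift. Note that $c(\beta)=0$ and $c'(\beta)>0$.

Fix $\ell\in\Omega^*$, and let $\sigma$ be any finite measure on $\{v\in\cR:\ell(v)=1\}$ whose support spans $V$. In this section, $X$ is the strictly stable process in $V$ with characteristic exponent and generator
\[\Psi(\xi)=\int\Psi_Z(\langle\xi,v\rangle)\,\sigma(dv),\qquad Lf(x)=\int\cA[t\mapsto f(x+tv)](0)\,\sigma(dv).\]
Since $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\alpha$ for some $c>0$, the variable $X_t-X_0$ has a bounded continuous density $q_t$. The process $Z$ has no positive jumps exactly when $\alpha>1$ and $\rho=1/\alpha$. In that case $X$ is spectrally negative of rank one and $\beta=\alpha-1$. In all cases we set
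\[h=p^\beta\ind_\Omega.\]

\begin{theorem}\label{t3}
\begin{itemize}
\item[$1.$] The function $h$ is invariant: $Q_th=h$ on $\Omega$. The corresponding Doob $h$-transform $\{X,\p_x^\uparrow\}$ is thus an $\Omega$-valued self-similar Markov process with index $\alpha$ and infinite lifetime.
\item[$2.$] There is a constant $C_0\in(0,\infty)$ such that for every $x\in\Omega$,
\[\p_x(\tau>t)\sim C_0\,p(x)^{\alpha(1-\rho)}\,t^{-n(1-\rho)},\qquad t\to\infty.\]
Moreover $t^{-1/\alpha}X_t$ converges in law, both under $\p_x^\uparrow$ and under $\p_x(\,\cdot\,|\,\tau>t)$. The limits $\mu$ and $\nu$ do not depend on $x$.
\item[$3.$] Assume that $Z$ has no positive jumps, and let $I_s=\int_\Omega p(y)^sq_1(y)\,dy$. Then $C_0=I_1/I_\alpha$ and, on $\Omega$,
\[\mu(dy)=I_\alpha^{-1}p(y)^\alpha q_1(y)\,dy,\qquad\nu(dy)=I_1^{-1}p(y)\,q_1(y)\,dy.\]
The probability measures $I_\alpha^{-1}t^{-n}p(y)^\alpha q_t(y)\,dy$ on $\Omega$ form an entrance law for $\{X,\p_x^\uparrow\}$. They are the weak limits of $\p^\uparrow_{\varepsilon x}(X_t\in dy)$ as $\varepsilon\downarrow0$.
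\end{itemize}
\end{theorem}

The proof relies on two lemmas. The first one provides a Lyapunov function. We put $L^\uparrow f=h^{-1}L(hf)$ on $\Omega$, where $hf$ is extended by $0$ outside $\Omega$. The letter $C$ denotes constants which may change from line to line.

\begin{lemma}\label{l2}
We have $Lh=0$ on $\Omega$. The function $W=(n+1)\log(1+\ell)-\log p$ tends to $+\infty$ outside the compact subsets of $\Omega$. Moreover, there is a compact set $K\subset\Omega$ such that
\[L^\uparrow W\le C,\qquad GW:=L^\uparrow W-\frac1\alpha\,x\cdot\nabla W\le-\frac1{2\alpha}+C\ind_K.\]
\end{lemma}

\begin{proof}
Set $B(x)=\int b_v(x)^\alpha\sigma(dv)$. By (\ref{line}), (\ref{mel}) and scaling, on $\Omega$,
\begin{equation}\label{key}
L(p^s\ind_\Omega)=c(s)\,B\,p^s,\qquad-1<s<\alpha.
\end{equation}
Taking $s=\beta$ gives $Lh=0$. Differentiating at $s=\beta$ gives $L^\uparrow\log p=c'(\beta)B$. The assertion on the growth of $W$ holds because $p\le C\ell^n$ on $\Omega$ and $p=0$ on $\partial\Omega$.

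Next we estimate $L^\uparrow\log(1+\ell)$. Write $b=b_v(x)$, $u=1+tb$ and $r=1/(b(1+\ell(x)))$. Since $x-v/b\in\Ob$, we have $\ell(x)\ge1/b$, so that $r<1$. For $u>0$,
\[\log(1+\ell(x+tv))=\log(1+\ell(x))+g_r(u),\qquad g_r(u)=\log(1+r(u-1)).\]
Fix $\gamma\in(0,\alpha-\beta)$. The $C^2$ norm of $g_r$ on $[1/2,2]$ is at most $Cr$. Besides, $|g_r(u)|\le r|\log u|$ on $(0,1]$, and $0\le g_r(u)\le(ru)^\gamma/\gamma$ on $[1,\infty)$. As the L\'evy density of $Z$ is $O(|t|^{-1-\alpha})$ and $\beta+\gamma<\alpha$, it follows that $|\cA[u_+^\beta g_r(u)](1)|\le Cr^\gamma$. By scaling and H\"older's inequality,
\[|L^\uparrow\log(1+\ell)|\le C(1+\ell)^{-\gamma}\int b_v^{\alpha-\gamma}\sigma(dv)\le C(1+\ell)^{-\gamma}B^{1-\gamma/\alpha}.\]
Young's inequality then yields
\[L^\uparrow W\le-\tfrac12c'(\beta)B+C(1+\ell)^{-\alpha}\le C.\]
Since $x\cdot\nabla W=1-(n+1)/(1+\ell)$, the function $GW$ is bounded above. It is at most $-1/(2\alpha)$ as soon as $\ell$ or $B$ is large enough.

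It remains to check that $B(x)\to\infty$ as $x\to z\in\partial\Omega$. Let $\lambda\ne0$ be a linear form which is nonnegative on $\Omega$ and vanishes at $z$. From $x-v/b\in\Ob$ we get $b_v(x)\ge\lambda(v)/\lambda(x)$. Hence $B(x)\ge\lambda(x)^{-\alpha}\int\lambda(v)^\alpha\sigma(dv)$, and the integral is positive because the support of $\sigma$ spans $V$.
\end{proof}

\begin{lemma}\label{l3}
\begin{itemize}
\item[$1.$] For all $z\in V$ and $t,\delta>0$, we have $\p_0(\sup_{s\le t}|X_s-sz|<\delta)>0$.
\item[$2.$] There are numbers $\delta(\varepsilon)$, tending to $0$ with $\varepsilon$, such that for all $x\in\Omega$ and $t>0$,
\[\p_x\big(\tau>t,\ h(X_t)\le\varepsilon t^\theta\big)\le\delta(\varepsilon)\,\p_x(\tau>t/2).\]
\end{itemize}
\end{lemma}

\begin{proof}
1. This is classical for $\alpha=2$. For $\alpha<2$, write $X_s=M_s+J_s+sm_\varepsilon$. Here $M$ is the compensated sum of the jumps of norm at most $\varepsilon$, and $J$ is the independent compound Poisson process formed by the other jumps. For small $\varepsilon$, we have $\sup_{s\le t}|M_s|<\delta/2$ with positive probability.

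Suppose that $z-m_\varepsilon=\sum_{j\le d}c_jw_j$, where $c_j\geq0$ and the $w_j$ are unit vectors in the support of the jump directions. With positive probability, the only jumps of $J$ before time $t$ are close to $2\varepsilon w_j$ and occur at times close to the multiples of $2\varepsilon/c_j$. Then $J$ stays within distance $3d\varepsilon$ of $s\mapsto s(z-m_\varepsilon)$, which suffices.

By Carath\'eodory's theorem, such a decomposition exists when $z-m_\varepsilon$ belongs to the convex cone generated by the jump directions. If $Z$ has jumps of both signs, this cone is $V$. If $Z$ has only negative jumps, say, then $\alpha>1$ and $m_\varepsilon=\varepsilon^{1-\alpha}w$. Here $w$ is the integral of $v$ against a finite measure equivalent to $\sigma$, so it is interior to the convex cone generated by the support of $\sigma$. Thus $m_\varepsilon-z$ belongs to the latter cone for small $\varepsilon$, as required.

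2. Fix $e\in\Omega$. For every $w\in V$, the polynomial $r\mapsto p(w+re)$ has degree $n$ and leading coefficient $p(e)$. Hence $\{r:|p(w+re)|\le\varepsilon\}$ has Lebesgue measure at most $2n(\varepsilon/p(e))^{1/n}$. Since $q_1$ is bounded, Fubini's theorem gives, for every $R>0$,
\[\sup_{w\in V}\p_0(|p(w+X_1)|\le\varepsilon)\le\p_0(|X_1|>R)+CR^{d-1}\varepsilon^{1/n}.\]
The left hand side therefore tends to $0$ with $\varepsilon$. On the event of the statement, $|p(X_t)|\le\varepsilon^{1/\beta}t^{n/\alpha}$. We conclude by the Markov property at time $t/2$ and scaling.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t3}$]
\emph{Invariance.} Add a constant to $W$ so that $W\ge1$. Let $D$ be open and relatively compact in $\Omega$, with exit time $\tau_D$. The functions $h$ and $hW$ are smooth in $\Omega$. Along the lines $x+tv$ they are $O((1+|t|)^\beta\log(2+|t|))$, uniformly for $x\in D$ and $v$ in the support of $\sigma$. As $\beta<\alpha$, Dynkin's formula applies to them up to time $t\wedge\tau_D$. By Lemma \ref{l2}, for $x\in D$,
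\[\e_xh(X_{t\wedge\tau_D})=h(x),\qquad\e_x(hW)(X_{t\wedge\tau_D})\le h(x)(W(x)+Ct).\]
The second relation gives
\[\e_x(h(X_{\tau_D}),\tau_D\le t)\le\frac{h(x)(W(x)+Ct)}{\inf_{\Omega\setminus D}W},\]
which tends to $0$ as $D\uparrow\Omega$. Since $\tau_D\uparrow\tau$ by quasi-left continuity, the first relation yields $Q_th=h$. Self-similarity of the $h$-transform follows from the homogeneity of $h$. This proves part 1.

\emph{The Ornstein--Uhlenbeck process.} Under $\p_x^\uparrow$, the process $O_s=e^{-s/\alpha}X_{e^s-1}$ is a homogeneous Markov process in $\Omega$. Denote its semigroup by $T_s$.

The process $X$ is Feller and strong Feller, so $Q_t$ maps bounded Borel functions to continuous functions on $\Omega$, see \cite{ch}. By monotone convergence, $T_sf$ is lower semicontinuous for every Borel function $0\le f\le1$. As $T_sf+T_s(1-f)=1$, it is continuous. Thus $T_s$ is strong Feller for $s>0$. By Lemma \ref{l3} and the convexity of $\Omega$, it is also irreducible: $T_s(x,\cdot)$ charges every nonempty open subset of $\Omega$.

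Apply Dynkin's formula to $(t,x)\mapsto h(x)W((1+t)^{-1/\alpha}x)$. By scaling, $\partial_t+L$ maps this function to $(1+t)^{-1}h(x)\,GW((1+t)^{-1/\alpha}x)$. We use $W\ge0$ and the bound on $GW$ from Lemma \ref{l2}, and then let $D\uparrow\Omega$. This gives, for all $u>0$,
\[0\le W(x)-\frac u{2\alpha}+C\int_0^uT_s(x,K)\,ds.\]
Hence the measures $u^{-1}\int_0^uT_s(x,\cdot)\,ds$ have a nonzero vague limit point $\mu'$ as $u\to\infty$. For $f\ge0$ continuous with compact support, $T_sf$ is continuous and nonnegative, so that $\mu'(T_sf)\le\mu'(f)$. The measures $\mu'T_s$ and $\mu'$ have the same finite mass, and thus they are equal. Normalizing, we obtain an invariant probability measure $\mu$.

By the theorem of Doob and Khasminskii \cite[Proposition 4.1.1 and Theorem 4.2.1]{dz}, an invariant probability measure of a stochastically continuous, strong Feller, irreducible semigroup is unique, and
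\begin{equation}\label{doob}
\lim_{s\to\infty}T_sf(x)=\mu(f)
\end{equation}
for all $x\in\Omega$ and all bounded Borel functions $f$. In particular, $t^{-1/\alpha}X_t$ converges in law to $\mu$ under $\p_x^\uparrow$.

\emph{The survival probability.} Choose $\varepsilon$ such that $2^\theta\delta(\varepsilon)\le1/2$. By Markov's inequality, part 1 and Lemma \ref{l3},
\[\p_x(\tau>t)\le\frac{h(x)}{\varepsilon t^\theta}+\delta(\varepsilon)\p_x(\tau>t/2).\]
Iterating this, we get
\begin{equation}\label{up}
\p_x(\tau>t)\le Ch(x)t^{-\theta}.
\end{equation}
The function $h$ is homogeneous of degree $\alpha\theta$. Hence, for $s=\log(1+t)$ and $f$ bounded and Borel,
\begin{equation}\label{link}
(1+t)^\theta\,\e_x\big(f((1+t)^{-1/\alpha}X_t),\tau>t\big)=h(x)\,T_s(f/h)(x).
\end{equation}
Take $f=\ind_{\{h\le\varepsilon\}}$, where now $\varepsilon>0$ is arbitrary. Lemma \ref{l3} and (\ref{up}) show that
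\[T_s(h^{-1}\ind_{\{h\le\varepsilon\}})(x)\le C\delta(2^\theta\varepsilon),\qquad t\ge1.\]
So $1/h(O_s)$ is uniformly integrable as $s\to\infty$. By (\ref{doob}), $C_0:=\mu(1/h)$ is finite and $T_s(f/h)(x)\to\mu(f/h)$. In view of (\ref{link}), part 2 follows, with $\nu=C_0^{-1}h^{-1}\mu$.

\emph{The spectrally negative case.} Let $\eta_t$ be as in Theorem \ref{t2}. Since $h=p^{\alpha-1}$ on $\Omega$, the measures
\[h(y)\eta_t(dy)=t^{-n}p(y)^\alpha q_t(y)\,dy,\qquad y\in\Omega,\]
form an entrance law for $\{X,\p_x^\uparrow\}$. By scaling, $h\eta_t$ is the image of $h\eta_1$ under $y\mapsto t^{1/\alpha}y$. Its mass $I_\alpha$ is positive by Lemma \ref{l3}. It is finite because $p\le C\ell^n$ on $\Omega$ and $\e_0e^{\ell(X_1)}<\infty$.

If $X_0$ has the law $h\eta_1/I_\alpha$, then under the $h$-transform $X_t$ has the law $h\eta_{1+t}/I_\alpha$, so that $O$ is stationary. By uniqueness, $\mu=h\eta_1/I_\alpha$. The formulas for $C_0$ and $\nu$ follow. The last assertion is the convergence under $\p_x^\uparrow$ from part 2, after scaling.
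\end{proof}

\begin{rem}
Identity $(\ref{key})$ is the analytic form of a Lamperti representation. After division by the clock rate $B$, the generator acts on the powers of $p$ through the one dimensional exponent $c$. In \cite{acgz}, the radial part is governed by a L\'evy process under isotropy or the skew product property. Here the determinant replaces the norm, and no assumption on $\sigma$ is needed.
\end{rem}

We now come to inversion, in the matrix case. For $f\in C_c^\infty(\Omega)$, extended by $0$, define
\[\mathcal Kf(x)=\det(x)^{\alpha-1}f(x^{-1})\ind_\Omega(x),\qquad\widetilde Lf(y)=\int\cA[t\mapsto f(y-t\,yvy)](0)\,\sigma(dv).\]
The first expression is a Kelvin transform. The second one is the generator of the equation
\begin{equation}\label{sde}
dY_t=-Y_{t-}\,dX'_t\,Y_{t-},
\end{equation}
where $X'$ is a copy of the L\'evy process $X$.

\begin{theorem}\label{t4}
In the matrix case, for all $f\in C_c^\infty(\Omega)$ and $x\in\Omega$,
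\begin{equation}\label{kel}
L\mathcal Kf(x)=\det(x)^{\alpha-1}\,\widetilde Lf(x^{-1}).
\end{equation}
If $Z$ has no positive jumps, then under $\p_x^\uparrow$ the process $(X_t^{-1})_{t\ge0}$ has the law of the solution of $(\ref{sde})$ issued from $x^{-1}$. In particular, this solution does not explode and remains positive definite.
\end{theorem}

\begin{proof}
We start with an identity on the line. For $g\in C_c^\infty(0,\infty)$, extended by $0$,
\begin{equation}\label{one}
\cA[u\mapsto u_+^{\alpha-1}g(1/u)](1)=\cA[t\mapsto g(1-t)](0).
\end{equation}
Indeed, take first $g(w)=w_+^s$ with $-1<\operatorname{Re}s<\alpha$. The left hand side is $c(\alpha-1-s)$. The right hand side is given by (\ref{mel}) for the process $-Z$, that is by $c(s)$ with $\beta$ replaced by $\alpha-\beta$. These two expressions coincide. The general case follows by Mellin inversion, since the Mellin transform of $g$ decreases rapidly on vertical lines.

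Let $y=x^{-1}$, $v\in\cR$, $b=b_v(x)=\operatorname{tr}(yv)$ and $u=1+tb$. For $u>0$, the Sherman--Morrison formula reads
\[(x+tv)^{-1}=y-(1-1/u)\,b^{-1}yvy.\]
Set $g(w)=f(y-(1-w)b^{-1}yvy)$. The argument of $f$ has determinant $w\det y$, and it is unbounded as $w\to\infty$. Hence $g\in C_c^\infty(0,\infty)$. By (\ref{line}), $\mathcal Kf(x+tv)=\det(x)^{\alpha-1}u_+^{\alpha-1}g(1/u)$. Scaling and (\ref{one}) give
\begin{align*}
\cA[t\mapsto\mathcal Kf(x+tv)](0)&=\det(x)^{\alpha-1}\,b^\alpha\,\cA[t\mapsto g(1-t)](0)\\
&=\det(x)^{\alpha-1}\cA[t\mapsto f(y-t\,yvy)](0).
\end{align*}
Integrating with respect to $\sigma$, we obtain (\ref{kel}).

Assume now that $Z$ has no positive jumps, so that $h=\det^{\alpha-1}$ on $\Omega$. Let $Y_t=X_t^{-1}$. Since $\mathcal Kf\in C_c^\infty(\Omega)$, we have
\[Q_t\mathcal Kf-\mathcal Kf=\int_0^tQ_sL\mathcal Kf\,ds.\]
Divide by $h$, and use (\ref{kel}) and the Markov property. We find that $f(Y_t)-\int_0^t\widetilde Lf(Y_s)\,ds$ is a martingale under $\p_x^\uparrow$.

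The process $Y$ is c\`adl\`ag in $\Omega$, and its jumps belong to $\Ob$. Besides, $\widetilde Lf(y)$ depends only on the values of $f$ near $y$ and on $y+\Ob$. We may therefore stop $Y$ when it leaves a compact subset of $\Omega$, cut off $f$ near $\partial\Omega$ and at infinity, and smooth it. This shows that the above process is a local martingale for every $f\in C_b^2(V)$.

By \cite[Theorems II.2.42 and III.2.26]{js}, this martingale problem determines the semimartingale characteristics of $Y$, and $Y$ is a weak solution of (\ref{sde}). The coefficient of (\ref{sde}) is locally Lipschitz, so the solution is pathwise unique, and hence unique in law.
\end{proof}

\noindent For $n=1$, equation (\ref{sde}) reads $dY=-Y_-^2\,dX'$. Its solution is $-X'$ run with the clock $\int_0^tY_s^{2\alpha}ds$, and we recover Theorem \ref{thB}. We end with three examples.\\

\noindent{\bf A.~Sample covariance matrices}: Let $\zeta_1,\zeta_2,\dots$ be independent and identically distributed random vectors in $\mathbb{R}^n$, such that $\Sigma=\e(\zeta_1\zeta_1^*)$ exists and is invertible. They are observed at the jump times of an independent Poisson process $N$ of unit rate. Set $S_t=\sum_{i\le N_t}\zeta_i\zeta_i^*$. Corollary \ref{c2}, with $e=c\Sigma$, gives $\p(S_t\prec ct\Sigma\text{ for all }t>0)=(1-1/c)^n$ for every $c>1$. Since this is continuous in $c$, we obtain the following result.

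\begin{corollary}
Whatever the law of $\zeta_1$,
\[\p\Big(\sup_{t>0}\frac{\lambda_{\max}(\Sigma^{-1}S_t)}{t}\le c\Big)=\Big(1-\frac1c\Big)^n,\qquad c\ge1.\]
\end{corollary}

\noindent The supremum thus has the law of the largest of $n$ independent Pareto variables, although no independence between coordinates is assumed. For $n=1$ and constant $\zeta_1$, this is the Poisson form of a formula of Daniels \cite{da}.\\

\noindent{\bf B.~Electrical networks}: Consider a connected simple graph with $n+1$ vertices and edge set $E$. For $w\in\mathbb{R}^E$, let $\Lambda(w)$ be its weighted Laplacian, with one row and the corresponding column removed. The map $\Lambda$ is linear and injective, and we take $\Omega=\{w:\Lambda(w)\succ0\}$. By Kirchhoff's theorem,
\[p(w)=\det\Lambda(w)=\sum_T\prod_{j\in T}w_j,\]
where $T$ runs over the spanning trees. This is a determinant of $\Omega$, for which the coordinate vectors have rank one. Theorem \ref{t3}, with a measure $\sigma$ carried by the axes, gives the next corollary.

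\begin{corollary}
Let the weights evolve as independent copies of $Z$, starting from $w\in\Omega$. The probability that $\Lambda$ remains positive definite up to time $t$ is asymptotic to $C_0\,p(w)^{\alpha(1-\rho)}t^{-n(1-\rho)}$.
\end{corollary}

\noindent The exponent depends on the graph only through its number of vertices. For a tree, $\Omega$ is an orthant and the result follows from independence. For a triangle, $\Omega$ is already a circular cone.\\

\noindent{\bf C.~The light cone}: Let $d\ge3$ and $\Omega=\{(x_0,x')\in\mathbb{R}\times\mathbb{R}^{d-1}:x_0>|x'|\}$. Then $p(x)=x_0^2-|x'|^2$ is a determinant of degree $2$, and $\cR=\partial\Omega\setminus\{0\}$. By Corollary \ref{c1}, the ballot probability for light-like jumps is $p(e-A)/p(e)$. By Theorem \ref{t3}, the stable processes of this section, which jump along light rays, have survival exponent $2(1-\rho)$. In the symmetric case $\p_x(\tau>t)\sim C_0\,p(x)^{\alpha/2}/t$, in every dimension, for every index $\alpha$ and for every nondegenerate law of the directions.

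\end{document}
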